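\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.45in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Linear generalised complex structures without splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Heuer and Jotz Lean that
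linear generalised complex structures on a vector bundle $E\to M$ correspond
to quasi-real complex Lie algebroid structures on $TM\oplus E^*$. Both
directions of the correspondence are given by one formula, which involves no
linear splitting and no connection. The condition of being quasi-real turns
out to hold automatically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

This paper revisits the classification of linear generalised complex
structures. Generalised complex structures are due to Hitchin
\cite{Hitchin03} and Gualtieri \cite{Gualtieri11}. On the total space of a
vector bundle, one can ask such a structure to be compatible with the linear
structure of the fibres, as the complex structure of a holomorphic vector
bundle is. Heuer and Jotz Lean \cite{HeJo20}, see also \cite{Heuer19}, showed
that the structures with this property are encoded by certain complex Lie
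algebroids over the base. Their theorem is derived here by restricting the
identities of the Courant--Dorfman bracket to the zero section.

\subsection*{Linear generalised complex structures and complex Lie algebroids}

Fix a vector bundle $E\to M$ and write
\[
 Q=TM\oplus E^*,\qquad Q^*=E\oplus T^*M,\qquad \rho=\pr_{TM}\colon Q\to TM.
\]
Then $\TT E=TE\oplus T^*E$ is a double vector bundle with sides $E$ and $Q$
and core $Q^*$. Identify $M$ with the zero section of $E$, and $E^*$ with its
conormal bundle. This makes $Q$ a subbundle of $\TT E|_M$, and a linear
section $\xi$ of $\TT E\to E$ covers the section $\xi|_M$ of $Q$.

\begin{mydef}[\cite{HeJo20}]
An endomorphism $\JJ$ of $\TT E\to E$ is \textbf{linear} with \textbf{side}
$j\colon Q\to Q$ if it is a double vector bundle morphism over $\id_E$ and $j$.
\end{mydef}

The side of a linear generalised complex structure satisfies $j^2=-\id_Q$.
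Any such $j$ turns $Q$ into a complex vector bundle, on which
\[
 \rho_j\colon Q\to T_\C M,\qquad \rho_j(\nu)=\half\bigl(\rho(\nu)-i\rho(j\nu)\bigr)
\]
is complex linear. A \textbf{dull bracket} \cite{Jotz18} is an $\R$-bilinear
operation $\{\cdot\,,\cdot\}$ on $\Gamma(Q)$ with
\[
 \rho\{\nu,\mu\}=[\rho\nu,\rho\mu],\qquad
 \{f\nu,g\mu\}=fg\{\nu,\mu\}+f\rho(\nu)(g)\mu-g\rho(\mu)(f)\nu
\]
for $\nu,\mu\in\Gamma(Q)$ and $f,g\in C^\infty(M)$.

\begin{mydef}[\cite{HeJo20}]\label{def_qr}
A \textbf{complex Lie algebroid structure} on $(Q,j)$ with anchor $\rho_j$ is
a $\C$-bilinear Lie bracket on $\Gamma(Q)$ satisfying
$[\nu,f\mu]=f[\nu,\mu]+\rho_j(\nu)(f)\mu$ for $f\in C^\infty(M,\C)$. A dull
bracket \textbf{realises} this structure if its complexification satisfies
\begin{equation}\label{eq_realise}
 \bigl\{\half(\nu-ij\nu),\half(\mu-ij\mu)\bigr\}_\C
 =\half\bigl([\nu,\mu]-ij[\nu,\mu]\bigr)
\end{equation}
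in $\Gamma(Q\otimes\C)$ for all $\nu,\mu\in\Gamma(Q)$. The structure is
\textbf{quasi-real} if some dull bracket realises it.
\end{mydef}

In \cite{HeJo20} the real anchor of the dull bracket is not prescribed, but it
is necessarily $2\operatorname{Re}\rho_j=\rho$. A dull bracket also determines
a horizontal lift $\sigma$ from sections of $Q$ to linear sections of $\TT E$,
see Section \ref{sec_dull}. It is \textbf{adapted} to $\JJ$ if
$\JJ\circ\sigma=\sigma\circ j$.

\begin{thm}\label{main}
Let $E\to M$ be a vector bundle and let $j$ be an endomorphism of
$Q=TM\oplus E^*$ with $j^2=-\id_Q$.
\begin{enumerate}
\item The formula
\begin{equation}\label{eq_bracket}
 [\xi|_M,\eta|_M]=\half\bigl(\llb\xi,\eta\rrb-\llb\JJ\xi,\JJ\eta\rrb\bigr)\big|_M,
 \qquad \xi,\eta\text{ linear sections of }\TT E,
\end{equation}
defines a bijection from the linear generalised complex structures $\JJ$ on
$E$ with side $j$ to the complex Lie algebroid structures on $(Q,j)$ with
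anchor $\rho_j$.
\item All these complex Lie algebroid structures are quasi-real. A dull
bracket realises the one corresponding to $\JJ$ if and only if it is adapted
to $\JJ$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.3]{HeJo20}, together with the description of the
equivalence by adapted dull brackets that accompanies it. It shows in addition
that the word ``quasi-real'' can be deleted from that theorem.

\subsection*{Methodology}

The proof in \cite{HeJo20} relies on two results of \cite{Jotz18}: linear
splittings of $\TT E$ correspond to Dorfman connections, and the
Courant--Dorfman bracket can be written in terms of such a connection and its
curvature. It computes how $\JJ$ transforms under a change of splitting,
constructs an adapted splitting and determines all the others. The curvature
terms in the Nijenhuis tensor are then dualised to a sum of four Jacobiators.
Another possible route is to pass to the eigenbundles of $\JJ$ and to
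complexify a classification of linear Dirac structures, either that of
\cite{Jotz18} (compare \cite[Section 4.4]{HeJo20}) or that of
\cite{ChLiSh11}. The proofs of these classifications use auxiliary connections
as well.

None of these steps or results is needed below. A linear section $\xi$ is
determined by $\nu=\xi|_M$ and by the operator $D$ that $\llb\xi,\cdot\rrb$
induces on $\Gamma(Q)$. In these terms \eqref{eq_bracket} can be solved for
$\JJ$:
\begin{equation}\label{eq_J}
 \JJ(\nu,D)=\bigl(j\nu,\,(2\ad_\nu-D)\circ j\bigr),
 \qquad \ad_\nu=[\nu,\cdot\,].
\end{equation}
The orthogonality of $\JJ$ makes the bracket well defined and skew-symmetric.
The two components of the Nijenhuis tensor give its $\C$-bilinearity and its
Jacobi identity. Dull brackets only enter in part (2), where one is written
down explicitly.

Several ingredients come from earlier work. The operator $D$ is the ``falling
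operator'' of Chen, Liu and Sheng \cite{ChLiSh11}, and Jotz Lean and
Kirchhoff-Lukat \cite{JoKi18} describe linear sections by the dual derivation
of $Q^*$. Lemma \ref{lem_pairs} is therefore not new, although it is proved
here in full. It embeds the linear sections in the omni-Lie algebra of the
vector space $\Gamma(Q)$, and the idea of detecting the Lie algebra axioms in
an omni-Lie algebra is Weinstein's \cite{Weinstein99}. Lang, Sheng and Wade
\cite{LaShWa18} match generalised complex structures on finite-dimensional
omni-Lie algebras with complex Lie algebras, which amounts to the case where
$M$ is a point. Finally, the zero section is a generalised complex submanifold
of $E$, and \eqref{eq_bracket} expresses the Lie algebroid that Kapustin and Li
\cite{KaLi05} and Gualtieri \cite{Gualtieri10} attach to such a submanifold.
What this paper adds is the inverse formula \eqref{eq_J} over an arbitrary
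base, the proof built on it, and the redundancy of the quasi-real condition.

\subsection*{Outline of the paper}

Section \ref{sec_background} collects the standard facts that are used and
describes linear sections as pairs. Section \ref{sec_main} proves Theorem
\ref{main}. Appendix \ref{app_lift} checks that the horizontal lifts used here
agree with those in \cite{HeJo20}.

\subsection*{Prerequisites and notation}

Everything is smooth, and real unless stated otherwise. From the theory of
double vector bundles \cite{Mackenzie05}, only the local form of $\TT E$
recalled in Section \ref{sec_linear} is needed. The projection of $E$ is $q$.
A section $\epsilon$ of $E^*$ defines a fibrewise linear function
$\ell_\epsilon$ on $E$, and $\dr\ell_\epsilon|_M=\epsilon$. Elements of direct
sums are written as sums, $j^t$ is the dual of $j$, and $[D_1,D_2]$ is the
commutator of two operators on $\Gamma(Q)$.

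\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Background}\label{sec_background}

This section fixes the conventions for $\TT E$ and computes the pairing and
the bracket of its linear sections.

\subsection{Generalised complex structures}\label{sec_gcs}

For sections $\xi=V+\alpha$ and $\eta=W+\beta$ of $\TT E$, the pairing and the
\textbf{Courant--Dorfman bracket} are
$\langle\xi,\eta\rangle=\alpha(W)+\beta(V)$ and
$\llb\xi,\eta\rrb=[V,W]+\mathcal L_V\beta-\iota_W\dr\alpha$. They satisfy the
Courant algebroid identities \cite{Gualtieri11}
\begin{align}
 \llb\xi,f\eta\rrb&=f\llb\xi,\eta\rrb+V(f)\eta,\tag{C1}\label{C1}\\
 \llb\xi,\eta\rrb+\llb\eta,\xi\rrb&=\dr\langle\xi,\eta\rangle,\tag{C2}\label{C2}\\
 \llb\llb\xi,\eta\rrb,\zeta\rrb&=\llb\xi,\llb\eta,\zeta\rrb\rrb
   -\llb\eta,\llb\xi,\zeta\rrb\rrb,\tag{C3}\label{C3}\\
 V\langle\eta,\zeta\rangle&=\langle\llb\xi,\eta\rrb,\zeta\rangle
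   +\langle\eta,\llb\xi,\zeta\rrb\rangle.\tag{C4}\label{C4}
\end{align}
A \textbf{generalised almost complex structure} on $E$ is an orthogonal
endomorphism $\JJ$ of $\TT E$ with $\JJ^2=-\id$. It is \textbf{integrable}, or
a \textbf{generalised complex structure}, if
\[
 N_\JJ(\xi,\eta)=\llb\xi,\eta\rrb-\llb\JJ\xi,\JJ\eta\rrb
 +\JJ\bigl(\llb\JJ\xi,\eta\rrb+\llb\xi,\JJ\eta\rrb\bigr)
\]
vanishes identically. Recall that $\langle N_\JJ(\xi,\eta),\zeta\rangle$ is an
alternating tensor. Indeed, it is the real part of
$\langle\llb\xi-i\JJ\xi,\eta-i\JJ\eta\rrb,\zeta-i\JJ\zeta\rangle$. This is
alternating by \eqref{C2} and \eqref{C4}, as its three entries are mutually
orthogonal, and it is $C^\infty(E)$-linear in $\zeta$.

\subsection{Linear sections of the generalised tangent bundle}\label{sec_linear}

A local trivialisation of $E$ identifies the double vector bundle $\TT E$ with
$E\times_MQ\times_MQ^*$, and its pairing with the natural one on
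$Q\oplus Q^*$. In this model the \textbf{core sections} $\tau^\uparrow$, the
\textbf{linear sections} $\xi$ and the linear endomorphisms $\JJ$ are those of
the form
\[
 \tau^\uparrow(e)=(e,0,\tau),\qquad \xi(e)=(e,\nu,\varphi(e)),\qquad
 \JJ(e,\nu,\tau)=\bigl(e,j\nu,j_C\tau+\Phi(\nu,e)\bigr),
\]
where $\tau\in\Gamma(Q^*)$, $\nu\in\Gamma(Q)$, the maps
$\varphi\colon E\to Q^*$ and $j_C\colon Q^*\to Q^*$ are fibrewise linear, and
$\Phi$ is fibrewise bilinear. The following facts can be read off from these
expressions, using a partition of unity on $M$ to obtain global sections.
\begin{enumerate}
\item[(L1)] Near each point, $\TT E\to E$ has a frame of linear and core
sections. The pairing and the bracket of two core sections vanish, and
$\langle\xi,\tau^\uparrow\rangle=q^*\langle\xi|_M,\tau\rangle$ for linear $\xi$.
\item[(L2)] Restriction to $M$ maps the linear sections onto $\Gamma(Q)$. Its
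kernel is isomorphic to $\Gamma(\Hom(Q,E^*))$ by $\phi\mapsto\widetilde\phi$,
where $\langle\widetilde\phi,\eta\rangle=\ell_{\phi(\eta|_M)}$ for all linear
$\eta$.
\item[(L3)] An endomorphism $\JJ$ of $\TT E\to E$ is linear if and only if it
preserves the linear sections and the core sections. In that case
$(\JJ\xi)|_M=j(\xi|_M)$ and $\JJ\tau^\uparrow=(j_C\tau)^\uparrow$.
\end{enumerate}
Equivalently, a section $V+\alpha$ is linear when $h_t^*V=V$ and
$h_t^*\alpha=t\alpha$ for the scalar multiplications $h_t$, $t>0$. So the
bracket of two linear sections is a linear section, and their pairing is a
linear function.

\begin{mydef}
A pair $(\nu,D)$ of a section $\nu\in\Gamma(Q)$ and an $\R$-linear operator
$D$ on $\Gamma(Q)$ is \textbf{admissible} if
\begin{equation}\label{eq_admissible}
 D(f\mu)=fD\mu+\rho(\nu)(f)\mu\qquad\text{and}\qquad
 \rho(D\mu)=[\rho\nu,\rho\mu]
\end{equation}
for all $\mu\in\Gamma(Q)$ and $f\in C^\infty(M)$.
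\end{mydef}

\begin{lemma}[compare \cite{ChLiSh11,JoKi18}]\label{lem_pairs}
For linear sections $\xi$ and $\eta$, set $D_\xi(\eta|_M)=\llb\xi,\eta\rrb|_M$.
Then $\xi\mapsto(\xi|_M,D_\xi)$ is an $\R$-linear bijection from the linear
sections to the admissible pairs, under which
\begin{align}
 \bigl\langle(\nu_1,D_1),(\nu_2,D_2)\bigr\rangle&=\ell_{D_1\nu_2+D_2\nu_1},
 \label{eq_pairing}\\
 \bigl\llb(\nu_1,D_1),(\nu_2,D_2)\bigr\rrb&=\bigl(D_1\nu_2,[D_1,D_2]\bigr).
 \label{eq_dorfman}
\end{align}
\end{lemma}

\begin{proof}
The vector field of $\xi$ is tangent to $M$, where it equals $\rho(\xi|_M)$.
If $\eta|_M=0$, then expanding $\eta$ in a local frame and applying \eqref{C1}
gives $\llb\xi,\eta\rrb|_M=0$. So $D_\xi$ is well defined. The first equation
in \eqref{eq_admissible} follows from \eqref{C1}. The second holds because
restriction to $M$ preserves the Lie bracket of vector fields tangent to $M$.
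Restricting \eqref{C2} and \eqref{C3} to $M$ gives \eqref{eq_pairing} and
\eqref{eq_dorfman}.

By \eqref{eq_pairing} and (L2), the section $\widetilde\phi$ is sent to
$(0,\phi)$. By \eqref{eq_admissible}, these are all the admissible pairs with
$\nu=0$. The map is thus bijective over $\nu=0$. Since every $\nu$ is the
restriction of a linear section, it is bijective.
\end{proof}

From now on linear sections are identified with admissible pairs.

\section{Linear generalised complex structures and their brackets}\label{sec_main}

This section proves Theorem \ref{main}. Fix $j\colon Q\to Q$ with
$j^2=-\id_Q$. For a real function $f$, the Leibniz rule with anchor $\rho_j$
reads
\begin{equation}\label{eq_leibniz}
 2[\nu,f\mu]=2f[\nu,\mu]+\rho(\nu)(f)\,\mu-\rho(j\nu)(f)\,j\mu.
\end{equation}

\subsection{The two constructions}

\begin{prop}\label{prop_bracket}
Let $\JJ$ be a linear generalised almost complex structure with side $j$. Then
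\eqref{eq_bracket} defines a skew-symmetric $\R$-bilinear operation on
$\Gamma(Q)$, called the \textbf{bracket of $\JJ$}. It satisfies \eqref{eq_J}
and \eqref{eq_leibniz}, and it determines $\JJ$.
\end{prop}

\begin{proof}
Take linear sections $\xi_k=(\nu_k,D_k)$, $k=1,2$, and write
$\JJ\xi_k=(j\nu_k,D_k')$. By \eqref{eq_pairing}, the equation
$\langle\xi_1,\xi_2\rangle=\langle\JJ\xi_1,\JJ\xi_2\rangle$ is equivalent to
\begin{equation}\label{eq_orthogonal}
 (D_1-D_1'j)\nu_2=-(D_2-D_2'j)\nu_1.
\end{equation}
The left-hand side is
$(\llb\xi_1,\xi_2\rrb-\llb\JJ\xi_1,\JJ\xi_2\rrb)|_M$. It depends on $\xi_2$
only through $\nu_2$, while the right-hand side depends on $\xi_1$ only
through $\nu_1$. So the bracket is well defined and skew-symmetric, and
\begin{equation}\label{eq_DD}
 D-D'j=2\ad_\nu\qquad\text{whenever}\quad \JJ(\nu,D)=(j\nu,D').
\end{equation}
This equation is equivalent to \eqref{eq_J}, and it gives \eqref{eq_leibniz}
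because both pairs are admissible. By (L1), orthogonality also gives
$\langle j\nu,j_C\tau\rangle=\langle\nu,\tau\rangle$, that is, $j_C=-j^t$.
Hence $\JJ$ is determined on linear and on core sections.
\end{proof}

Conversely, consider a complex Lie algebroid structure with anchor $\rho_j$.
As for any Lie algebroid, applying $[\ad_\nu,\ad_\mu]=\ad_{[\nu,\mu]}$ to the
product of a function and a section shows that
$\rho_j[\nu,\mu]=[\rho_j(\nu),\rho_j(\mu)]$. Taking real parts gives
\begin{equation}\label{eq_anchor}
 2\rho[\nu,\mu]=[\rho\nu,\rho\mu]-[\rho(j\nu),\rho(j\mu)].
\end{equation}

\begin{prop}\label{prop_J}
Every complex Lie algebroid structure on $(Q,j)$ with anchor $\rho_j$ is the
bracket of a linear generalised almost complex structure with side $j$.
\end{prop}

\begin{proof}
For an admissible pair $(\nu,D)$, define $D'$ by $D'j=D-2\ad_\nu$. Subtracting
\eqref{eq_leibniz} and \eqref{eq_anchor} from the two equations in
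\eqref{eq_admissible} shows that $(j\nu,D')$ is admissible. So \eqref{eq_J}
and $\JJ\tau^\uparrow=-(j^t\tau)^\uparrow$ define a map $\JJ\colon S\to S$,
where $S$ is the set of sections that are linear or core. It squares to $-\id$
because $\ad_{j\nu}=\ad_\nu j$. It preserves the pairing of two linear
sections, since \eqref{eq_orthogonal} is the skew-symmetry of the bracket. It
preserves the other pairings by (L1).

Suppose that $\sum_k c_ks_k(e)=0$ for some $e\in E$, $c_k\in\R$ and
$s_k\in S$. Then $\sum_k c_k(\JJ s_k)(e)$ is orthogonal to the values at $e$
of all sections in $\JJ(S)=S$, so it vanishes too. As $S$ contains local
frames, $\JJ$ is therefore induced by a smooth endomorphism of $\TT E\to E$.
This endomorphism is orthogonal, squares to $-\id$, and is linear with side
$j$ by (L3). By \eqref{eq_DD}, its bracket is the given one.
\end{proof}

\subsection{Integrability}

\begin{prop}\label{prop_integrable}
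A linear generalised almost complex structure $\JJ$ with side $j$ is
integrable if and only if its bracket is $\C$-bilinear and satisfies the
Jacobi identity.
\end{prop}

\begin{proof}
By (L1) and (L3), $N_\JJ$ vanishes on two core sections. Among three sections,
each of which is linear or core, two are of the same kind. Since
$\langle N_\JJ(\cdot\,,\cdot),\cdot\rangle$ is an alternating tensor, $\JJ$ is
therefore integrable if and only if $N_\JJ(\xi_1,\xi_2)=0$ for all linear
sections $\xi_k=(\nu_k,D_k)$.

Write $\JJ\xi_k=(j\nu_k,D_k')$ and $A_k=2\ad_{\nu_k}$. By \eqref{eq_DD},
$D_k-D_k'j=A_k$ and $D_k'+D_kj=A_kj$. Hence \eqref{eq_dorfman} gives
\begin{align*}
 \llb\xi_1,\xi_2\rrb-\llb\JJ\xi_1,\JJ\xi_2\rrb
   &=\bigl(2[\nu_1,\nu_2],\ [D_1,D_2]-[D_1',D_2']\bigr),\\
 \llb\JJ\xi_1,\xi_2\rrb+\llb\xi_1,\JJ\xi_2\rrb
   &=\bigl(2[\nu_1,j\nu_2],\ [D_1',D_2]+[D_1,D_2']\bigr).
\end{align*}
The first component of $N_\JJ(\xi_1,\xi_2)$ is thus
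$2[\nu_1,\nu_2]+2j[\nu_1,j\nu_2]$. As the bracket is skew-symmetric, this
vanishes for all $\nu_1,\nu_2$ if and only if the bracket is $\C$-bilinear.

Assume that it is. By \eqref{eq_J}, the second component is then
\[
 [D_1,D_2]-[D_1',D_2']-\bigl([D_1',D_2]+[D_1,D_2']\bigr)j-4\ad_{[\nu_1,\nu_2]}.
\]
Expand the commutators. Since $A_2$ commutes with $j$, the four products with
the index $1$ on the left add up to
\[
 D_1(D_2-D_2'j)-D_1'(D_2'+D_2j)=D_1A_2-D_1'A_2j=A_1A_2.
\]
By symmetry, the other four add up to $-A_2A_1$. So
\[
 N_\JJ(\xi_1,\xi_2)
 =4\bigl(0,\ [\ad_{\nu_1},\ad_{\nu_2}]-\ad_{[\nu_1,\nu_2]}\bigr),
\]
and the vanishing of this for all $\nu_1,\nu_2$ is the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Propositions \ref{prop_bracket} and \ref{prop_integrable}, the bracket of a
linear generalised complex structure is a $\C$-bilinear Lie bracket. It
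satisfies the Leibniz rule with anchor $\rho_j$ for real functions, hence by
$\C$-bilinearity for complex ones. The resulting map to complex Lie algebroid
structures is injective by Proposition \ref{prop_bracket}, and surjective by
Propositions \ref{prop_J} and \ref{prop_integrable}.
\end{proof}

\subsection{Adapted dull brackets}\label{sec_dull}

If $\{\cdot\,,\cdot\}$ is a dull bracket, then the pair
\begin{equation}\label{eq_lift}
 \sigma(\nu)=\bigl(\nu,\{\nu,\cdot\}\bigr)
\end{equation}
is admissible for each $\nu\in\Gamma(Q)$. This linear section is the
\textbf{horizontal lift} of $\nu$; see Appendix \ref{app_lift} for the
comparison with the formula in \cite{HeJo20}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $[\cdot\,,\cdot]$ correspond to $\JJ$. The real part of \eqref{eq_realise}
is
\begin{equation}\label{eq_adapted}
 \{\nu,\mu\}-\{j\nu,j\mu\}=2[\nu,\mu],
\end{equation}
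and its imaginary part is the same equation with $j\mu$ in place of $\mu$. By
\eqref{eq_DD} and \eqref{eq_lift}, equation \eqref{eq_adapted} holds for all
$\mu$ exactly when $\JJ\sigma(\nu)=\sigma(j\nu)$. So a dull bracket realises
$[\cdot\,,\cdot]$ if and only if it is adapted to $\JJ$.

To find one, start from any skew-symmetric dull bracket, for instance
$\{X+\epsilon,Y+\delta\}_0=[X,Y]+\nabla_X\delta-\nabla_Y\epsilon$ for a
connection $\nabla$ on $E^*$, and set
\[
 \{\nu,\mu\}=[\nu,\mu]+\half\bigl(\{\nu,\mu\}_0+\{j\nu,j\mu\}_0\bigr).
\]
This operation is skew-symmetric. It is a dull bracket by \eqref{eq_leibniz}
and \eqref{eq_anchor}, since the terms containing $\rho(j\nu)$ cancel.
Replacing $(\nu,\mu)$ by $(j\nu,j\mu)$ changes the sign of the first summand
and fixes the second, which gives \eqref{eq_adapted}.
\end{proof}

The following example spells out \eqref{eq_J} over a point.

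\begin{example}
Let $E$ be a vector space, so that $Q=E^*$ and $\rho=0$. The pair $(\nu,D)$ is
the sum of the constant form $\dr\ell_\nu$ and the linear vector field
$\ell_\mu\mapsto\ell_{D\mu}$. For a complex Lie algebra structure on
$(E^*,j)$, formula \eqref{eq_J} becomes
\[
 \JJ=\begin{pmatrix}-j^t&\pi^\sharp\\0&j\end{pmatrix},\qquad
 \pi^\sharp(\dr\ell_\nu)(\ell_\mu)=\ell_{2j[\nu,\mu]}.
\]
By Theorem \ref{main}, these are all the linear generalised complex structures
on $E$, in agreement with \cite[Section 6]{LaShWa18}. The ordinary complex
structures, discussed in the introduction of \cite{HeJo20}, are the ones whose
Lie algebra is abelian.
\end{example}

\appendix

\section{Relation with the horizontal lifts in
\texorpdfstring{\cite{HeJo20}}{Heuer and Jotz Lean}}\label{app_lift}

This appendix confirms that ``adapted'' has the same meaning here as in
\cite{HeJo20}. Let $\{\cdot\,,\cdot\}$ be a dull bracket and let
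$\nu=X+\epsilon\in\Gamma(Q)$. Define the operator $\Delta_\nu$ on
$\Gamma(Q^*)$ by
$\langle\Delta_\nu\tau,\mu\rangle
=X\langle\tau,\mu\rangle-\langle\tau,\{\nu,\mu\}\rangle$.
In \cite[Section 2.2]{HeJo20}, the horizontal lift of $\nu$ is the linear
section $\xi$ with
\[
 \xi(e(m))=T_me\,X(m)+\bigl(\dr\ell_\epsilon-(\Delta_\nu e)^\uparrow\bigr)(e(m))
\]
for $e\in\Gamma(E)$ and $m\in M$. Choose a local frame $(e_a)$ of $E$ with
fibre coordinates $(y^a)$, and use it to regard vector fields on $M$ as vector
fields on $E$. Taking $e$ constant in this frame gives
\[
 \xi=X+\dr\ell_\epsilon-\sum_ay^a(\Delta_\nu e_a)^\uparrow.
\]
In particular $\xi|_M=\nu$. The sum over $a$ is the section $\widetilde\phi$
with $\langle\phi(\mu),e_a\rangle=\langle\Delta_\nu e_a,\mu\rangle$, whose
operator is $\phi$. For $\mu=Y+\delta$ one has
$\llb X+\dr\ell_\epsilon,Y+\dr\ell_\delta\rrb=[X,Y]+\dr(X\ell_\delta)$, and so
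\[
 \langle D_\xi\mu,e_a\rangle
 =X\langle\delta,e_a\rangle-\langle\Delta_\nu e_a,\mu\rangle
 =\langle\{\nu,\mu\},e_a\rangle.
\]
The $TM$-components of $D_\xi\mu$ and $\{\nu,\mu\}$ are both $[X,Y]$. Hence
$\xi$ is the section \eqref{eq_lift}.

\end{document}
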